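\documentclass[envcountsect]{llncs}

\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}
\usepackage{enumerate}
\usepackage{hyperref}

\spnewtheorem*{runningexample}{Running Example}{\itshape}{\rmfamily}

\newcommand{\alphabet}{\mathrm{\Sigma}}
\newcommand{\plays}{\mathrm{\Pi}}
\newcommand{\hard}{\mathcal{H}}
\newcommand{\soft}{\mathcal{S}}
\newcommand{\cone}{\mathcal{Y}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\coNP}{\ensuremath{\mathsf{coNP}}}
\newcommand{\TwoEXP}{\ensuremath{\mathsf{2EXPTIME}}}

\begin{document}

\title{Maximally Random Reactive Synthesis\\ over Infinite Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Reactive control improvisation asks for a controller that meets its specification in every environment and is also guaranteed to behave randomly.
Fremont and Seshia solved this problem in a finite window.
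They left open the case of infinite words, the usual setting of reactive synthesis, where their randomness requirement becomes trivial.
We settle this case, requiring instead that each finite prefix $h$ have probability at most a given bound, such as $K\rho^{|h|}$.
For all Borel specifications and all bounds, we characterize realizability exactly by a max-flow min-cut theorem for infinite games.
For parity automata we give a polynomial-time synthesis algorithm, which also finds the best $K$ and the best $\rho$.
The best rate is a minimum of spectral radii, and is the same whether randomness is measured by min-entropy, Shannon entropy, or Hausdorff dimension.
Every smaller rate is achieved by a finite-state controller.
For LTL the problem is $\TwoEXP$-complete.
Thus over infinite words too, demanding as much randomness as possible does not raise the complexity class of reactive synthesis.
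\end{abstract}

%=================================================================
\section{Introduction}

Servers, patrolling robots, and the harnesses that test them are meant to run indefinitely.
Accordingly, \emph{reactive synthesis} is usually posed over infinite words, with specifications in temporal logic or as $\omega$-automata \cite{pr89}.
Such systems are often also meant to be \emph{random}: a tester should keep trying new inputs, and a patrol should remain hard to anticipate.
Ordinary synthesis offers no such guarantee.

Fremont and Seshia \cite{rci}, building on control improvisation \cite{ci}, made randomness part of the specification.
Their \emph{reactive control improvisation} (RCI) problem has a hard constraint, a soft constraint that may fail with probability $\epsilon$, and an upper bound on the probability of each play.
For plays of a fixed length, they characterized realizability by a quantity called \emph{width}, and showed that RCI has the same complexity as ordinary synthesis.
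They asked how to extend the theory to infinite words, noting that a bound on the probability of whole plays then says almost nothing.
For instance, a controller that flips a coin only at times $1, 2, 4, 8, \dots$ gives every play probability zero.
Later versions of the framework, with causal entropy \cite{erci} or with labels and costs \cite{lqci}, also have a finite horizon.

In this paper we bound the probability of every finite \emph{prefix} $h$ by a number $c(h)$.
The bound $c(h) = K\rho^{|h|}$ demands $\log(1/\rho)$ bits of min-entropy per step, with a total shortfall that never exceeds $\log K$.
Finite-window RCI is another special case.
The main obstacle is liveness.
In a finite window, width obeys a simple recurrence.
Over infinite words that recurrence sees only safety, and a controller that follows it may postpone its obligations forever.
A controller that always works on its obligations, on the other hand, may be forced to be deterministic.
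It must switch between the two, and the adversary influences when.

Earlier work treats parts of this problem.
Entropy has been maximized under temporal logic constraints in Markov decision processes \cite{savas,chen}, and the Hausdorff dimension of $\omega$-regular languages is well understood \cite{staiger}, but neither setting has an adversary.
Entropy games \cite{asarin,akian} have an adversary but no liveness condition.
Mean-payoff and energy parity games \cite{chj,cd}, which have been used to measure permissiveness \cite{bmou}, have both, but their rewards are fixed in advance, whereas ours depend on the distributions the controller chooses.
Recent work on entropy objectives \cite{akshay,krishna} concerns the distribution of the current state rather than of the play.
To our knowledge, it was not known whether the best achievable rate of randomness in an $\omega$-regular game is computable at all.

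Our contributions are:
\begin{itemize}
\item A definition of RCI over infinite words that subsumes the original (Sec.~\ref{sec:problem}); \smallskip
\item A max-flow min-cut theorem for Borel games, giving an exact realizability criterion for all Borel specifications and all bounds (Sec.~\ref{sec:existence}); \smallskip
\item A polynomial-time improvisation scheme for parity automata, based on an optimal strategy that stores a single number besides the automaton state (Sec.~\ref{sec:parity}); \smallskip
\item A formula and a polynomial-time algorithm for the optimal rate of randomness, and finite-state controllers for all smaller rates (Sec.~\ref{sec:rate}); \smallskip
\item Tight complexity bounds for LTL and for pairs of parity automata (Sec.~\ref{sec:temporal}).
\end{itemize}
Our running-time bounds use the recent fixed-point algorithm of OpenAI \cite{openai}, which also underlies the polynomial-time algorithms for ordinary parity games \cite{comin}.
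Our structural results do not depend on it.
Section~\ref{sec:conclusion} concludes, and every proof that is only sketched in the text is given in full in Appendix~\ref{sec:proofs}.

%=================================================================
\section{Background}

\subsection{Notation}

We fix a finite alphabet $\alphabet$ with $|\alphabet| \ge 2$, and write $\lambda$ for the empty word.
Logarithms are in base 2.
A \emph{deterministic parity automaton} (DPA) has a positive integer \emph{priority} on each transition.
It accepts an infinite word if the largest priority seen infinitely often is even.
The \emph{top priority} of a set of transitions is its largest priority.
Hausdorff dimension refers to the metric in which words whose longest common prefix has length $t$ are at distance $|\alphabet|^{-t}$.

Besides linear programming and the Perron--Frobenius theorem, we use two main tools.

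\begin{theorem}[Martin \cite{martin75}; see {\cite[Theorem 20.5]{kechris}}] \label{thm:martin}
In a two-player infinite game of perfect information with arbitrary sets of moves and a Borel winning set, one of the players has a winning strategy.
\end{theorem}

\begin{theorem}[OpenAI \cite{openai}; in this form, {\cite[Sec.~3.3]{lxf}}; see also \cite{fearnley}] \label{thm:fixpoint}
Let $T : [-1,1]^n \to [-1,1]^n$ be nonexpansive in the maximum norm.
Given an oracle evaluating $T$ at dyadic points, a dyadic $z$ with $\|Tz - z\|_\infty \le 2^{-b}$ can be found deterministically in time polynomial in $n$ and $b$.
\end{theorem}

\subsection{Synthesis Games}

As in \cite{rci}, we and an adversary take turns choosing symbols.
A \emph{history} is a finite word and a \emph{play} is an infinite one.
A \emph{strategy} maps each history to a distribution over the next symbol.
For our strategy $\sigma$, let $\sigma[h]$ be the product of the probabilities that $\sigma$ gives to our moves in $h$.
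Define $\tau[h]$ likewise for an adversary $\tau$.
The pair induces a probability measure $P_{\sigma,\tau}$ on plays, under which the play begins with $h$ with probability $P_{\sigma,\tau}(h) = \sigma[h]\tau[h]$.
For deterministic $\tau$, we write $\plays_\tau$ for the set of plays in which the adversary follows $\tau$.

We never use that turns alternate or that all symbols are always legal.
So everything applies equally when the histories are the paths from a given vertex of an \emph{arena}.
This is a finite directed multigraph $G = (V,E)$ in which each vertex belongs to one player and has an outgoing edge.
An edge $e$ goes from $e^-$ to $e^+$.
For $D \subseteq E$, we write $D(v)$ for the edges of $D$ leaving $v$.
A \emph{memoryless adversary} $\tau$ selects one edge at each adversary vertex, and $G_\tau$ is the arena with the other adversary edges deleted.

%=================================================================
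\section{Problem Definition} \label{sec:problem}

\subsection{Motivating Example}

A fuzz tester repeatedly sends a server one of four packets, two valid and two malformed.
Sending a packet takes one second.
The server then either answers \emph{ok} at once or \emph{reboots}, which takes another second.
We do not want to keep sending malformed packets to a server that tolerates them, so we impose a hard constraint: if there are infinitely many malformed packets, there must be infinitely many reboots.
We also want one bit of randomness per second: a history lasting $t$ seconds should have probability at most $2^{-t}$.
Finally, we would prefer the first packet to be valid.

No fixed distribution over packets works.
If it ever picks malformed packets, it violates the hard constraint against a server that always answers ok.
If it does not, a server that always reboots holds it to half a bit per second.
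However, the tester can choose uniformly among all four packets in the first round and right after each reboot, and uniformly among the valid ones otherwise.
This meets the hard and randomness constraints, and the first packet is valid with probability $1/2$.
We will see that $1/2$ is optimal.

\subsection{Reactive Control Improvisation over Infinite Words}

\begin{definition}
An \emph{instance} $\mathcal{C} = (\hard, \soft, c, \epsilon)$ consists of specifications $\hard$ and $\soft$ of Borel sets of plays, a \emph{bound} $c : \alphabet^* \to [0,\infty)$, and $\epsilon \in [0,1]$.
Put $I = L(\hard)$ and $A = L(\hard) \cap L(\soft)$.
A strategy $\sigma$ is \emph{improvising} if for every adversary $\tau$:
\begin{description}
\item[Hard constraint:] $P_{\sigma,\tau}(I) = 1$;
\item[Soft constraint:] $P_{\sigma,\tau}(A) \ge 1 - \epsilon$;
\item[Randomness:] $P_{\sigma,\tau}(h) \le c(h)$ for every history $h$.
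\end{description}
The instance is \emph{realizable} if it has an improvising strategy.
\end{definition}

Each history has $\tau[h] = 1$ for some $\tau$, so the randomness constraint says exactly that $\sigma[h] \le c(h)$ for all $h$.
The problem of \cite{rci}, with window $n$ and threshold $\rho$, is the case where the specifications depend only on the first $n$ symbols, and $c(h)$ is $1$ for $|h| < n$ and $\rho$ for $|h| \ge n$.

For algorithmic questions, $\epsilon$ is rational and $c$ is a \emph{weighted bound}.
This is given by a rational $K > 0$ and a deterministic automaton with positive rational weights on its transitions, all in binary.
The value $c(h)$ is $K$ times the product of the weights along $h$.
Weighted bounds include $K\rho^{|h|}$, the finite-window bound, and the bound in our example.

\begin{definition}
An \emph{improviser} is a probabilistic algorithm which, given $h$, samples the next move of an improvising strategy.
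A \emph{polynomial-time improvisation scheme} takes an instance $\mathcal{C}$ and, in time polynomial in its size $|\mathcal{C}|$, either correctly reports that it is unrealizable or outputs an improviser whose expected running time is polynomial in $|\mathcal{C}| + |h|$.
\end{definition}

%=================================================================
\section{Existence of Improvisers} \label{sec:existence}

\subsection{Width and Realizability}

We can no longer measure a set of plays by counting it.
Instead, we ask how tight a bottleneck the adversary can force it through.
A \emph{cut} for a set of plays $Y$ is a set $C$ of histories containing a prefix of every play in $Y$.
Its \emph{cost} is $c(C) = \sum_{h \in C} c(h)$.

\begin{definition}
The \emph{width} $W(X)$ of a set of plays $X$ is the infimum of $c(C)$ over all deterministic adversaries $\tau$ and all cuts $C$ for $X \cap \plays_\tau$.
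\end{definition}

Note that $W(X) \le c(\lambda)$, so widths are finite.

\begin{theorem} \label{thm:realizability}
An instance is realizable if and only if $W(I) \ge 1$ and $W(A) \ge 1 - \epsilon$.
\end{theorem}

In a finite window, $W$ is the minimum of $1$ and $\rho$ times the width of \cite{rci}, so we recover the criterion proved there.
Notice that the inequalities remain non-strict: there is an optimal strategy, not just a sequence of better and better ones.

\begin{runningexample}
Against a server that reboots immediately, the two histories consisting of a valid packet and a reboot form a cut for the plays in $A$.
Each costs $1/4$, so $W(A) \le 1/2$ and no $\epsilon < 1/2$ is realizable.
\end{runningexample}

\subsection{Improviser Construction}

We work with unnormalized strategies in sequence form \cite{stengel}.
A \emph{flow} is a function $f$ from histories to $[0,\infty)$ such that $f(h) = \sum_u f(hu)$ on our turns, and $f(hu) = f(h)$ for all $u$ on the adversary's turns.
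Its \emph{value} is $|f| = f(\lambda)$.
The flows of value $1$ are exactly the functions $\sigma[\cdot]$: given $f$, play $u$ after $h$ with probability $f(hu)/f(h)$ whenever $f(h) > 0$.
For an adversary $\tau$, let $f_\tau$ be the measure on plays with $f_\tau(h) = f(h)\tau[h]$.
It has total mass $|f|$.
If $f \le g$ are flows then $g - f$ is a flow, so $f_\tau \le g_\tau$.

We call $f$ \emph{feasible} if $f \le c$.
It is \emph{on} $X$ if $f_\tau(X) = |f|$ for all $\tau$.
It is \emph{surely on} $X$ if $X$ contains every play all of whose prefixes have positive flow.
A flow that is surely on $X$ is on $X$.

\begin{theorem}[max-flow min-cut] \label{thm:maxflow}
For every Borel set $X$, the largest value of a feasible flow on $X$ exists and equals $W(X)$.
\end{theorem}

Without an adversary this is a form of Frostman's lemma (see \cite{bp}).
We prove it with three lemmas.

\begin{lemma} \label{lem:weak}
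If $f$ is feasible and $f_\tau(X) \ge m$ for all $\tau$, then $W(X) \ge m$.
\end{lemma}
\begin{proof}
For deterministic $\tau$, the measure $f_\tau$ is concentrated on $\plays_\tau$.
So any cut $C$ for $X \cap \plays_\tau$ satisfies $m \le f_\tau(X) \le \sum_{h \in C} f(h) \le c(C)$. \qed
\end{proof}

For the converse we replace randomness by a game of perfect information.
The idea comes from Martin's proof of Blackwell determinacy \cite{martin98}.
Related games describe Hausdorff dimension when there is no adversary \cite{dfsu,cfj}.

\begin{lemma} \label{lem:sure}
If $X$ is Borel and $0 < m < W(X)$, then some feasible flow of value $m$ is surely on $X$.
\end{lemma}
\begin{proof}
Two players, Splitter and Chooser, build a play while carrying a positive \emph{mass}, initially $m$.
Suppose the history is $h$ and the mass is $x$.
If it is our turn, Splitter writes $x = \sum_u x_u$ with all $x_u \ge 0$, Chooser picks $u$ with $x_u > 0$, and they continue from $hu$ with mass $x_u$.
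If it is the adversary's turn, Chooser picks any $u$ and the mass is unchanged.
Splitter wins if the play is in $X$ and the mass at each prefix $h$ is at most $c(h)$.
This condition is Borel, so Theorem~\ref{thm:martin} applies.

Suppose Splitter has a winning strategy.
Let $f(h)$ be the mass with which this strategy reaches $h$, or $0$ if it cannot reach $h$.
Then $f$ is the flow we want.

Suppose instead that Chooser has a winning strategy.
Fix $\delta > 0$ and numbers $\delta_h > 0$ with $\sum_h \delta_h \le \delta$.
We grow a tree of histories from $\lambda$.
To each node $h$ we attach a partial run of the game that follows Chooser's strategy and reaches $h$, with some mass $x(h)$.
\begin{itemize}
\item If $x(h) > c(h)$, then $h$ is a leaf.
\item Otherwise, on the adversary's turn, $h$ has the single child $hu$ selected by Chooser, and we define $\tau$ to play $u$ after $h$.
\item Otherwise it is our turn, and every $hu$ is a child.
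Let $b_u$ be the infimum of $x_u$ over the splits that Chooser answers with $u$.
There is such a split, namely the one giving all the mass to $u$.
Extend the run by such a split with $x_u \le b_u + \delta_{hu}$.
\end{itemize}
In the last case $\sum_u b_u \le x(h)$.
For if not, the split proportional to $(b_u)$ would have $x_u < b_u$ whenever $x_u > 0$, and Chooser's answer to it would contradict the definition of $b_u$.

By induction on $t$, the leaves of depth less than $t$ and the nodes of depth $t$ have total mass at most $m + \sum_{|h| \le t} \delta_h$.
So the set $C$ of leaves has cost at most $m + \delta$.
Extend $\tau$ to a deterministic adversary arbitrarily.
A play in $\plays_\tau$ with no prefix in $C$ comes from an infinite run that Chooser wins although the mass never exceeds $c$.
Such a play is not in $X$.
Hence $C$ is a cut for $X \cap \plays_\tau$ and $W(X) \le m + \delta$, which is false for small $\delta$. \qed
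\end{proof}

The next lemma lets us enlarge a flow without rerouting any of it.
It plays the role of the \textsc{Partition} procedure of \cite{rci}.

\begin{lemma} \label{lem:merge}
If $f$ and $g$ are flows with $|f| \le |g|$, there is a flow $k$ with $|k| = |g|$ and $f \le k \le \max(f,g)$.
If $f$ and $g$ are feasible flows on $X$, so is $k$.
\end{lemma}
\begin{proof}
Put $k(\lambda) = |g|$, and copy values on the adversary's turns.
On our turns, by induction,
\[
\sum\nolimits_u f(hu) \le k(h) \le \max(f(h), g(h)) \le \sum\nolimits_u \max(f(hu), g(hu)).
\]
So we can start from $k(hu) = f(hu)$ and raise these values one at a time, each at most to $\max(f(hu), g(hu))$, until they sum to $k(h)$.
The last claim holds because $\max(f,g) \le c$ and $k_\tau \le f_\tau + g_\tau$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:maxflow}]
By Lemma~\ref{lem:weak}, no feasible flow on $X$ has value above $W(X)$.
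If $W(X) = 0$, take the zero flow.
Otherwise, Lemma~\ref{lem:sure} gives feasible flows on $X$ whose values increase to $W(X)$.
Merging them successively by Lemma~\ref{lem:merge}, we get feasible flows $k^1 \le k^2 \le \cdots$ on $X$ with the same values.
Their pointwise limit $k$ is a feasible flow of value $W(X)$.
For each $\tau$ and $i$ we have $k_\tau(X) \ge k^i_\tau(X) = |k^i|$, so $k$ is on $X$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:realizability}]
If $\sigma$ is improvising, Lemma~\ref{lem:weak} applied to $\sigma[\cdot]$ gives both inequalities.
Conversely, suppose they hold.
Scaling down the flows of Theorem~\ref{thm:maxflow} gives feasible flows $f$ on $A$ and $g$ on $I$ with $|f| = 1 - \epsilon$ and $|g| = 1$.
Both are on $I$, so their merge $k$ is a feasible flow on $I$ of value $1$.
Also $k_\tau(A) \ge f_\tau(A) = 1 - \epsilon$ for all $\tau$.
So $k$ defines an improvising strategy. \qed
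\end{proof}

%=================================================================
\section{Parity Games and DPAs} \label{sec:parity}

The construction above is not effective, since it uses Borel determinacy and then a limit.
We now make it efficient for $\omega$-regular specifications.

\begin{theorem} \label{thm:scheme}
There is a polynomial-time improvisation scheme for instances given by DPAs for $I$ and $A$, a weighted bound, and $\epsilon$.
The widths $W(I)$ and $W(A)$ are rational and are computed exactly.
\end{theorem}

Widths are proportional to $K$, so this also yields the optimal $K$ and $\epsilon$.
Section~\ref{sec:temporal} treats the case where we are given an automaton for $L(\soft)$ rather than for $A$.

The product of a DPA, the automaton of the bound, and a turn bit is an arena $G = (V,E)$ in which each edge has a priority $\pr(e)$ and a weight $\rho_e > 0$.
After renumbering, the priorities lie in $\{1, \dots, d-1\}$ for an odd $d = O(|E|)$.
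We normalize $K = 1$, so that $c(h)$ is the product of the weights on the path $h$.
Let $X_v$ be the set of plays from $v$ that satisfy the parity condition.
Put
\[
w(v) = W(X_v), \qquad U^* = \{ v \mid w(v) > 0 \}.
\]

\subsection{Improviser Construction: Discussion}

The natural analogue of the recurrence for width in \cite{rci} is the system
\begin{equation} \label{eq:system}
x(v) \le \sum_{e \in E(v)} \rho_e\, x(e^+) \ \text{ ($v$ ours)}, \qquad
x(v) \le \min_{e \in E(v)} \rho_e\, x(e^+) \ \text{ (otherwise)}.
\end{equation}
For $U \subseteq V$, let $y_U$ be its greatest solution in $[0,1]^V$ that vanishes outside $U$.
The solutions form a polytope closed under pointwise maximum, so $y_U$ exists and can be found by linear programming.

\begin{lemma} \label{lem:upper}
$w \le y_{U^*}$.
\end{lemma}
\begin{proof}
Take a feasible flow $f$ on $X_v$ of value $w(v)$.
For $e \in E(v)$, the function $h \mapsto f(eh)/\rho_e$ is a feasible flow on $X_{e^+}$, so $f(e) \le \rho_e w(e^+)$.
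Hence $w$ solves~\eqref{eq:system}.
Also $w \le c(\lambda) = 1$. \qed
\end{proof}

We will show that equality holds, so that liveness affects the width only through the set $U^*$.
Choosing edges in proportion to $\rho_e\, y_{U^*}(e^+)$ respects the bound but ignores the priorities.
Our strategy therefore keeps track of its \emph{load} $f(h)/c(h)$, the fraction of the bound it is currently using.
When the load is high it uses many edges.
When the load is low it can afford to use fewer, and it spends this freedom on making progress.
The following definitions describe the sets of edges it uses.

Let $q \le d$ be odd.
Call an edge an \emph{exit at level $q$} if its priority exceeds $q$.
For $D \subseteq E$, let $\cone_q(D)$ be the set of $x \in [0,\infty)^V$ such that:
\begin{itemize}
\item if $v$ is ours and $D(v)$ contains no exit, then $x(v) \le \sum_{e \in D(v)} \rho_e\, x(e^+)$;
\item if $v$ is the adversary's, then $x(v) = 0$ unless $D(v) = E(v)$, and $x(v) \le \rho_e\, x(e^+)$ for every $e \in E(v)$ that is not an exit.
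\end{itemize}
We say that $D$ \emph{sustains $v$ at level $q$} if $x(v) > 0$ for some $x \in \cone_q(D)$.
Intuitively, $D$ supplies enough randomness until an exit is taken.
The set $\cone_q(D)$ is a polyhedral cone that grows with $D$.
So sustaining is monotone in $D$ and can be tested by linear programming, and some single vector in $\cone_q(D)$ is positive at all sustained vertices.

\begin{definition}
A \emph{certificate} for $U \subseteq V$ is a chain $E_1 \subseteq E_3 \subseteq \dots \subseteq E_d$, where $E_d$ is the set of all edges with both ends in $U$, such that for each odd $q \le d$:
\begin{description}
\item[Progress:] no cycle in $E_q$ has top priority $q$;
\item[Supply:] $E_q$ sustains every vertex of $U$ at level $q$.
\end{description}
\end{definition}

\begin{theorem} \label{thm:certificate}
$U^*$ is the largest set that has a certificate, and $w = y_{U^*}$.
For rational weights, $U^*$ and a certificate for it can be computed in polynomial time.
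\end{theorem}

\subsection{Improviser Construction: Details}

Fix a certificate for a nonempty set $U$.
For each odd $q$, choose $y_q \in \cone_q(E_q)$ positive on $U$.
There are no exits at level $d$, so $\cone_d(E_d)$ consists of the nonnegative solutions of~\eqref{eq:system} vanishing outside $U$, and we may take $y_d = y_U$.
Scale down $y_{d-2}, \dots, y_1$ in turn so that
\begin{equation} \label{eq:scales}
y_q(v) \le \min(1, \rho_e) \cdot y_{q+2}(v') \qquad \text{for all } v, v' \in U \text{ and } e \in E.
\end{equation}
Define a memoryless randomized strategy $\sigma_q$ on $U$ as follows.
If $E_q(v)$ contains an exit at level $q$, it takes a fixed such exit.
Otherwise it picks $e \in E_q(v)$ with probability $\rho_e\, y_q(e^+) / Z_q(v)$, where $Z_q(v) = \sum_{e \in E_q(v)} \rho_e\, y_q(e^+) \ge y_q(v)$.
Algorithm~\ref{alg:impro} switches among these strategies according to the load.

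\begin{algorithm}[tb]
\caption{the strategy $\hat\sigma$ from $v_0 \in U$}
\label{alg:impro}
\begin{algorithmic}[1]
\State $v \gets v_0$, \ $\ell \gets y_d(v_0)$
\Loop
  \State $q \gets$ the least odd number with $\ell \le y_q(v)$ \Comment{the current \emph{level}}
  \If{$v$ is ours}
    \State draw $e$ from $\sigma_q(v)$, and let $p$ be its probability
  \Else
    \State receive the adversary's edge $e$, and let $p = 1$
  \EndIf
  \State $v \gets e^+$, \ $\ell \gets \ell p / \rho_e$
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{runningexample}
The arena has a vertex for the tester and one for the server.
The four packets have weight $1/2$, and priority $2$ if valid or $3$ if malformed.
The answer ok has weight $1$ and priority $1$, while a reboot has weight $1/2$ and priority $4$.
We get a certificate by letting $E_5 = E$ and removing the malformed packets to form $E_1 = E_3$.
Listing the tester's vertex first, take $y_5 = (1, \frac12)$, $y_3 = (\frac14, \frac14)$, and $y_1 = (\frac18, \frac18)$.
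If the server keeps answering ok, $\hat\sigma$ uses all four packets for two rounds.
The load is then $1/4$, and it switches to valid packets.
A reboot raises the load to $1/2$, which triggers one more round with all four.
\end{runningexample}

\begin{lemma} \label{lem:safe}
In Algorithm~\ref{alg:impro} the level is always defined, so $\ell \le 1$.
A move $e$ made at level $q$ lies in $E_q$.
If $e$ is an exit at level $q$, the next level is at most $q+2$.
Otherwise the next level is at most $q$, and the ratio $\ell / y_q(v)$ is multiplied by $\theta_q(e) \le 1$, where
\[
\theta_q(e) = \frac{y_q(e^-)}{Z_q(e^-)} \ \text{ for our moves}, \qquad
\theta_q(e) = \frac{y_q(e^-)}{\rho_e\, y_q(e^+)} \ \text{ for the adversary's}.
\]
\end{lemma}
\begin{proof}
Our moves lie in $E_q$ by construction, and the adversary's do because $y_q(v) > 0$.
If $e$ is an exit then $q < d$, and the new load is at most $y_q(v)/\rho_e \le y_{q+2}(e^+)$ by~\eqref{eq:scales}.
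Otherwise the formula for $\theta_q(e)$ follows from the update rule, and $\theta_q(e) \le 1$ since $y_q \in \cone_q(E_q)$.
So the new load is at most $y_q(e^+)$. \qed
\end{proof}

The danger is that the load might stay high forever, so that $\hat\sigma$ never descends to a level that enforces progress.
The key point is that this can happen only where the lower level allows exactly the same edges.

\begin{lemma} \label{lem:live}
The function $f(h) = y_U(v_0)\, \hat\sigma[h]$ is a feasible flow on $X_{v_0}$.
In particular, $w \ge y_U$ and $U \subseteq U^*$.
\end{lemma}
\begin{proof}
If $f(h) > 0$, the load after $h$ is $f(h)/c(h)$.
So $f$ is feasible by Lemma~\ref{lem:safe}.

Fix an adversary.
By the conditional Borel--Cantelli lemma, almost every play is \emph{fair}: if it visits one of our vertices $v$ at level $q$ infinitely often, then it takes every edge in the support of $\sigma_q(v)$ infinitely often.
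We show that every fair play of $\hat\sigma$ satisfies the parity condition.
Let $B$ be the set of edges it takes infinitely often, which is strongly connected.
Let $q$ be the largest level occurring infinitely often, so that $B \subseteq E_q$.
Suppose the top priority $j$ of $B$ is odd.
Then $B$ contains a cycle with top priority $j$, so by Progress
\begin{equation} \label{eq:notin}
B \not\subseteq E_j .
\end{equation}
In particular, $j \le q - 2$.

\emph{The level stabilizes.}
From some time on, all levels are at most $q$ and all priorities are at most $q-2$.
After that time, by Lemma~\ref{lem:safe}, a move at level $q-2$ or below leads to level $q-2$ or below.
Since level $q$ recurs, the level is eventually always $q$.

\emph{All inequalities on $B$ are tight.}
At level $q$ we have $\ell > y_{q-2}(v)$, so the ratio $\ell / y_q(v)$ stays bounded away from zero.
Eventually each move $e$ multiplies this ratio by $\theta_q(e) \le 1$.
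Hence $\theta_q(e) = 1$ for all $e \in B$.
Now let $v$ be one of our vertices in $B$.
By fairness $E_q(v)$ contains no exit at level $q$, since otherwise $B$ would contain one.
So, again by fairness, $B(v) = E_q(v)$.

\emph{Comparison with level $j$.}
Let $\mu > 0$ be the maximum of $y_j / y_q$ over the vertices of $B$, and let $v$ attain it.
No edge of $B$ is an exit at level $j$.
If $v$ is ours, then $E_j(v) \subseteq E_q(v) = B(v)$, and so
\[
\mu\, y_q(v) = y_j(v) \le \sum_{e \in E_j(v)} \rho_e\, y_j(e^+) \le \mu \sum_{e \in E_j(v)} \rho_e\, y_q(e^+) \le \mu Z_q(v) = \mu\, y_q(v).
\]
Equality holds throughout, so $E_j(v) = B(v)$ and all these edges lead to vertices attaining $\mu$.
If $v$ is the adversary's, each $e \in B(v)$ lies in $E_j$, and
\[
\mu\, y_q(v) = y_j(v) \le \rho_e\, y_j(e^+) \le \mu \rho_e\, y_q(e^+) = \mu\, y_q(v),
\]
so again $e^+$ attains $\mu$.
As $B$ is strongly connected, all its vertices attain $\mu$.
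Thus $B \subseteq E_j$, contradicting~\eqref{eq:notin}.
The final claims follow from Lemma~\ref{lem:weak}. \qed
\end{proof}

\subsection{Finding a Certificate}

We obtain certificates from a parity game without probabilities, which we call the \emph{audit game}.
A round starting at $v \in V$ has three steps:
\begin{enumerate}
\item the adversary names an odd $q \le d$;
\item we name a set $D \subseteq E$ that sustains $v$ at level $q$, and lose if there is none;
\item the adversary picks any $e \in D$, not necessarily leaving $v$.
\end{enumerate}
The round has priority $\max(q-1, \pr(e))$, and the next round starts at $e^+$.
We win an infinite sequence of rounds if the largest priority occurring infinitely often is even.
Note that a set sustaining $v$ is nonempty.

\begin{lemma} \label{lem:audit}
We win the audit game from every vertex of $U^*$.
\end{lemma}
\begin{proof}[sketch]
Follow a flow that is surely on $X_v$, given by Lemma~\ref{lem:sure}.
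Answer $q$ with all the edges the flow can use up to and including its next exit.
Each round then summarizes a segment of a winning play. \qed
\end{proof}

A \emph{plan} on $U \subseteq V$ assigns to each $v \in U$ and odd $q \le d$ a set $D(v,q)$ that sustains $v$ at level $q$ and whose edges all end in $U$.
Its \emph{graph} has an arc from $v$ to $e^+$ of priority $\max(q-1, \pr(e))$ for each $q$ and each $e \in D(v,q)$.
The plan is \emph{winning} if no cycle of this graph has odd top priority.

\begin{lemma} \label{lem:solve}
There is a winning plan on a set containing all vertices from which we win the audit game.
For rational weights it can be computed in polynomial time.
\end{lemma}
\begin{proof}[sketch]
We have exponentially many moves, so we cannot write the game down.
But in the associated discounted game our best move is always a set of the form ``all edges scoring at least $s$''.
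So the one-step operator can be evaluated with polynomially many linear programs, and Theorem~\ref{thm:fixpoint} applies. \qed
\end{proof}

\begin{lemma} \label{lem:plan}
A winning plan on $U$ can be turned into a certificate for $U$ in polynomial time.
\end{lemma}
\begin{proof}[sketch]
Compute a progress measure \cite{jur00} on the graph of the plan, and let $E_q$ consist of the edges that respect its components from $q$ upward.
Supply follows by induction on the measure. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:certificate}]
Lemmas~\ref{lem:audit}--\ref{lem:plan} produce a certificate for a set $U \supseteq U^*$.
By Lemma~\ref{lem:live}, every set with a certificate is contained in $U^*$, so $U = U^*$.
Lemmas~\ref{lem:upper} and~\ref{lem:live} then give $w = y_{U^*}$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:scheme}]
Apply Theorem~\ref{thm:certificate} to the arenas for $I$ and $A$.
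Each width is $K y_{U^*}(v_0)$, where $v_0$ is the initial vertex, so we can test the inequalities of Theorem~\ref{thm:realizability}.
Suppose they hold.
Compute the vectors $y_q$ by linear programming.
They have polynomial bit length, even after the $O(d)$ rescalings needed for~\eqref{eq:scales}.
Rescaling the flows of Lemma~\ref{lem:live} gives feasible flows $f$ on $A$ and $g$ on $I$ of values $1-\epsilon$ and $1$ (take $f = 0$ if $\epsilon = 1$).
Their merge $k$ defines an improvising strategy, as in the proof of Theorem~\ref{thm:realizability}.

On input $h$, the improviser computes $f$, $g$, and $k$ at the prefixes of $h$ and their children.
Each value of $f$ or $g$ is the initial value times at most $|h|+1$ probabilities from fixed tables.
The values of $k$ are obtained from these by addition, subtraction, and comparison.
So all of them have a common denominator of length polynomial in $|\mathcal{C}| + |h|$, and the next move can be sampled exactly in expected polynomial time. \qed
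\end{proof}

%=================================================================
\section{The Optimal Rate of Randomness} \label{sec:rate}

A certificate witnesses that a width is positive.
There is also a simple witness that it is zero.
A \emph{good component} of an arena is a nonempty strongly connected set of edges $B$ with even top priority.
Its \emph{radius} is the spectral radius of the matrix whose $(v,v')$ entry is the total weight of the edges of $B$ from $v$ to $v'$.
For a memoryless adversary $\tau$, let $R_\tau$ be the set of vertices that can reach a good component of radius at least $1$ in $G_\tau$.

\begin{lemma} \label{lem:spectral}
$U^* \subseteq R_\tau$ for every memoryless adversary $\tau$, with equality for some $\tau$.
The same holds for a conjunction of two parity conditions, if good components are required to have both top priorities even.
\end{lemma}
\begin{proof}[sketch]
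If all reachable good components have radius less than $1$, long prefixes form cheap cuts.
If one has radius at least $1$, a random walk on it wins against $\tau$.
Finally, if we can meet the bound up to a constant factor against each half of the adversary's options at some vertex, then interleaving the two strategies handles all of them. \qed
\end{proof}

Now let $X$ be the language of a DPA whose ordinary synthesis game we win.
Give every edge of its arena weight $1$, and define
\[
\mathrm{\Lambda} = \min_{\tau \text{ memoryless}} \ \max_{B} \ \mathrm{radius}(B),
\]
where $B$ ranges over the good components of $G_\tau$ reachable from the initial vertex $v_0$.
There always is one, since we can win against $\tau$.
So $1 \le \mathrm{\Lambda} \le |\alphabet|$.

\begin{theorem} \label{thm:rate}
\mbox{}
\begin{enumerate}[(1)]
\item There are $\sigma$ and $K$ with $P_{\sigma,\tau}(X) = 1$ and $P_{\sigma,\tau}(h) \le K \mathrm{\Lambda}^{-|h|}$ for all $\tau$ and $h$.
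\item There is a memoryless $\tau$ such that $X \cap \plays_\tau$ has Hausdorff dimension at most $\log \mathrm{\Lambda} / \log |\alphabet|$, and every $\sigma$ with $P_{\sigma,\tau}(X) = 1$ has $\limsup_t H_t / t \le \log \mathrm{\Lambda}$.
Here $H_t$ is the Shannon entropy of the first $t$ moves.
\item For each $\rho > 1/\mathrm{\Lambda}$ there are a finite-state randomized $\sigma$ and a $K$ such that every play consistent with $\sigma$ is in $X$, and $P_{\sigma,\tau}(h) \le K\rho^{|h|}$ for all $\tau$ and $h$.
\item The minimal polynomial of $\mathrm{\Lambda}$, and an approximation within $2^{-b}$, can be computed in time polynomial in $b$ and the size of the DPA.
\end{enumerate}
\end{theorem}

Min-entropy is at most Shannon entropy, so (1) and (2) show that the best guaranteed rate of either kind is $\log \mathrm{\Lambda}$.
By the mass distribution principle \cite{bp}, they also show that $\log \mathrm{\Lambda} / \log |\alphabet|$ is the least dimension of $X \cap \plays_\tau$ over deterministic $\tau$.
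In particular, nothing is lost in the rate by imposing our bound on every prefix rather than only on average.

\begin{proof}
(1) Giving all edges weight $\rho$ multiplies each radius by $\rho$.
So by Lemma~\ref{lem:spectral},
\begin{equation} \label{eq:threshold}
w(v_0) > 0 \text{ for the bound } \rho^{|h|} \iff \rho \mathrm{\Lambda} \ge 1 .
\end{equation}
Take $\rho = 1/\mathrm{\Lambda}$ and $K = 1/w(v_0)$, and apply Theorem~\ref{thm:maxflow}.

(2) Let $\tau$ attain the minimum defining $\mathrm{\Lambda}$.
Let $Y_s$ be the set of plays in $X \cap \plays_\tau$ that, after time $s$, use only edges they use infinitely often.
These sets increase to $X \cap \plays_\tau$.
After time $s$, a play in $Y_s$ stays in a reachable good component of $G_\tau$.
By the Perron--Frobenius theorem, each such component has $O(\mathrm{\Lambda}^t)$ paths of length $t$.
So the plays in $Y_s$ have at most $K_s \mathrm{\Lambda}^t$ prefixes of length $t$, for a constant $K_s$.
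This bounds the dimension of each $Y_s$, and hence of their union.
Given $\sigma$ and $\delta > 0$, choose $s$ with $P_{\sigma,\tau}(Y_s) \ge 1 - \delta$.
Conditioning on whether the play is in $Y_s$ gives $H_t \le 1 + \log K_s + t \log \mathrm{\Lambda} + \delta t \log |\alphabet|$, and $\delta$ is arbitrary.

(3) Choose rationals $\rho_0 \ge 1/\mathrm{\Lambda}$ and $\alpha > 1$ with $\alpha^2 \rho_0 \le \rho$.
By~\eqref{eq:threshold} and Theorem~\ref{thm:certificate}, for the weight $\rho_0$ there is a certificate for a set $U$ containing $v_0$.
Take its vectors $y_q$ and strategies $\sigma_q$.
Let $\ell_0$ be an integer power of $\alpha$ with $\ell_0 \le \min_U y_1$.
Run Algorithm~\ref{alg:impro} from load $\ell_0$ with a modified update: the new load is the least integer power of $\alpha$ that is at least $\max(\ell_0, \ell p/\rho)$.

The new load either equals $\ell_0$, giving level $1$, or is at most $\alpha^{-1} \ell p / \rho_0$.
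So the bounds on levels in Lemma~\ref{lem:safe} still hold.
The load therefore stays in $[\ell_0, 1]$ and takes finitely many values.
It is always at least $\ell_0\, \sigma[h] / \rho^{|h|}$, so $K = 1/\ell_0$ works.
Suppose some consistent play violates the parity condition.
As in Lemma~\ref{lem:live}, it eventually stays at one level $q \ge 3$ and takes no exits; that part of the argument did not use fairness.
From then on each move divides $\ell / y_q(v)$ by at least $\alpha$, contradicting $\ell > y_{q-2}(v)$.

(4) By~\eqref{eq:threshold} and Theorem~\ref{thm:certificate}, we can approximate $\mathrm{\Lambda}$ by bisection.
It is an eigenvalue of an integer matrix of order at most $|V|$ with entries at most $|\alphabet|$.
So its degree and the logarithm of its height are polynomially bounded, and its minimal polynomial can be recovered from polynomially many bits in polynomial time \cite{kll}. \qed
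\end{proof}

%=================================================================
\section{Temporal Logic and Other Specifications} \label{sec:temporal}

Our lower bounds all come from ordinary synthesis.
Take $c \equiv 1$.
If we have a winning strategy for a Borel set $X$, every $X \cap \plays_\tau$ is nonempty and $W(X) = 1$.
Otherwise the adversary has one, and $W(X) = 0$.
So when $c \equiv 1$ and $\epsilon = 0$, an instance is realizable exactly when the ordinary specification $A$ is.

\begin{theorem}
Realizability for LTL specifications $\hard, \soft$ and a weighted bound is $\TwoEXP$-complete, and an improviser can be constructed in doubly exponential time.
\end{theorem}
\begin{proof}
Translate $\hard$ and $\hard \land \soft$ into DPAs in doubly exponential time \cite{vw,piterman}, and apply Theorem~\ref{thm:scheme}.
Ordinary LTL synthesis is $\TwoEXP$-hard \cite{rosner}. \qed
\end{proof}

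Finally, suppose $\hard$ and $\soft$ are separate DPAs, with $d_1$ and $d_2$ priorities.
The Zielonka tree construction \cite{zielonka,ccf} gives a DPA for $A$ that is larger than their product by a factor of at most $\binom{d_1 + d_2}{d_1}$.
So Theorem~\ref{thm:scheme} yields a polynomial-time scheme whenever one of $d_1, d_2$ is bounded, for example if either constraint is a safety, reachability, B\"uchi, or co-B\"uchi condition.
If both are unbounded, even ordinary synthesis for $A$ is $\coNP$-complete \cite{chp}.
Once more, randomness does not change the complexity.

\begin{theorem}
Realizability for DPAs $\hard, \soft$ and a weighted bound is $\coNP$-complete.
\end{theorem}
\begin{proof}
Hardness follows from \cite{chp}.
Since $W(I)$ is computable in polynomial time, it remains to show that $W(A) < 1 - \epsilon$ has short witnesses.
Let $G$ be the product arena, with the conjunction of the two parity conditions as its objective.

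We first check that $w = y_{U^*}$ still holds.
The proof of Lemma~\ref{lem:upper} is unchanged.
For the other inequality, let $G'$ be the product of $G$ with a DPA for the conjunction that reads pairs of priorities and has no unreachable states.
The objective ignores finite prefixes, so every copy of $v$ in $G'$ has width $w(v)$.
Copying $y_{U^*}$ to $G'$ gives a solution of~\eqref{eq:system} in $[0,1]$ that vanishes wherever the width does.
So $y_{U^*} \le w$ by Theorem~\ref{thm:certificate} applied to $G'$.

Since $y_U$ grows with $U$, Lemma~\ref{lem:spectral} now gives $W(A) = K \min_\tau y_{R_\tau}(v_0)$.
We guess a memoryless $\tau$ and check that $K y_{R_\tau}(v_0) < 1 - \epsilon$.
To compute $R_\tau$, consider each pair of even priorities $(p_1, p_2)$, delete the edges of $G_\tau$ exceeding either, and examine the strongly connected components that are good.
Every good component lies within one of these, whose radius is at least as large.
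A component with matrix $M$ has radius at least $1$ iff $x \le Mx$ for some nonzero $x \ge 0$, which is a linear program. \qed
\end{proof}

%=================================================================
\section{Conclusion} \label{sec:conclusion}

Bounding the probabilities of prefixes extends reactive control improvisation to infinite words, and both main conclusions of the finite theory survive.
Realizability is governed by two inequalities on width, now for all Borel specifications.
And for each type of specification in Table~\ref{table:complexities}, requiring randomness leaves the complexity of realizability unchanged.

\begin{table}[tb]
\caption{Complexity of realizability over infinite words. The polynomial-time entries in the last column come with improvisation schemes.}
\label{table:complexities}
\centering
\setlength{\tabcolsep}{5pt}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l||c|c}
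Specifications & Ordinary synthesis for $A$ & Improvisation \\
\hline\hline
DPAs for $I$ and $A$ & poly-time & poly-time \\
DPAs $\hard, \soft$, one with $O(1)$ priorities & poly-time & poly-time \\
arbitrary DPAs $\hard, \soft$ & $\coNP$-complete & $\coNP$-complete \\
LTL formulas $\hard, \soft$ & $\TwoEXP$-complete & $\TwoEXP$-complete
\end{tabular}
\end{table}

Several questions remain.
The polynomial in Theorem~\ref{thm:fixpoint} has very high degree, so a practical tool would need another way to find certificates, perhaps by adapting a standard parity game solver to the audit game.
The improvisers themselves are simple, and a certificate found by any method can be checked by linear programming and graph search.
It would also be useful to handle environments that are partly stochastic, as \cite{erci} does in a finite window, and to bound the probabilities of what an observer sees rather than of full histories.

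\appendix

\section{Detailed Proofs} \label{sec:proofs}

\begin{proof}[of Lemma~\ref{lem:audit}]
Let $v_0 \in U^*$.
By Lemma~\ref{lem:sure}, some feasible flow $f$ of positive value is surely on $X_{v_0}$.
During the audit game we maintain a path $h$ from $v_0$ to the current vertex $v$ with $f(h) > 0$, initially empty.

Suppose the adversary names $q$.
Call a path $g$ from $v$ \emph{live} if $f(hg) > 0$ and no edge of $g$, except possibly the last, is an exit at level $q$.
We answer with the set $D$ of last edges of nonempty live paths.
When the adversary picks $e \in D$, we extend $h$ by a live path ending in $e$.

To see that $D$ is a legal answer, let $x(u)$ be the supremum of $f(hg)/c(hg)$ over the live paths $g$ that end at $u$ and contain no exit, or $0$ if there are none.
Then $x \le 1$, and $x(v) > 0$ because of the empty path.
Let $g$ be such a path to $u$.
Every $e \in E(u)$ with $f(hge) > 0$ lies in $D$.
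So if $u$ is ours and $D(u)$ has no exit,
\[
\frac{f(hg)}{c(hg)} = \sum_{e \in D(u)} \rho_e \frac{f(hge)}{c(hge)} \le \sum_{e \in D(u)} \rho_e\, x(e^+).
\]
If $u$ is the adversary's, then $D(u) = E(u)$, and each non-exit $e \in E(u)$ satisfies $f(hg)/c(hg) = \rho_e f(hge)/c(hge) \le \rho_e\, x(e^+)$.
Taking suprema over $g$ shows that $x \in \cone_q(D)$.

The paths $h$ converge to a play in $X_{v_0}$.
Let $a_i$ be the priority of round $i$, and $b_i$ the top priority of the path appended in that round.
Then $\beta = \limsup b_i$ is even.
If the chosen edge has priority at least $q$, then $a_i = b_i$.
Otherwise $a_i = q - 1$ and $b_i \le q$.
In both cases, if $b_i$ is even then $a_i \ge b_i$, and if $a_i$ is odd then $a_i = b_i$.
The first fact gives $\limsup a_i \ge \beta$.
The second shows that no odd number above $\beta$ occurs infinitely often among the $a_i$.
So $\limsup a_i$ is even. \qed
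\end{proof}

\begin{proof}[of Lemma~\ref{lem:solve}]
We use the standard passage from parity to discounted payoffs \cite{jur98,zp}.
The search behind Theorem~\ref{thm:fixpoint} has also been applied to nested fixed points given by an oracle in \cite{nested}.

Let $n = |V|$, and let $N$ be the least power of two above $n$.
Give priority $a \in \{1, \dots, d-1\}$ the reward $r(a) = (-1)^a N^{a-d} \in [-1,1]$.
Put $\kappa = N^{-d}$ and $\gamma = \kappa / (8N^2)$, so that $3n\gamma < \kappa/n$.
A cycle with at most $n$ arcs has total reward at least $\kappa$ if its top priority is even, and at most $-\kappa$ if it is odd.
Define $T : [-1,1]^V \to [-1,1]^V$ by
\[
(Tz)(v) = \min_{q} \ \max_{D} \ \min_{e \in D} \ \Big[ \gamma\, r\big(\max(q-1, \pr(e))\big) + (1-\gamma)\, z(e^+) \Big].
\]
Here $D$ ranges over the sets that sustain $v$ at level $q$, and an empty maximum is $-1$.
This map is nonexpansive.
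Call the expression in brackets the \emph{score} of $e$.
Since sustaining is monotone in $D$, a nonempty maximum is attained by a set of the form $\{ e \mid \text{score of } e \ge s \}$.
For each $q$ there are at most $|E|$ nonempty sets of this form.
So for rational weights, linear programming evaluates $T$ exactly at dyadic points and finds maximizing sets, in polynomial time.
By Theorem~\ref{thm:fixpoint} we can then find $z$ with $\|Tz - z\|_\infty \le \gamma^2$ in polynomial time.
For arbitrary real weights such a $z$ still exists, since $T$ is a contraction.

Call $v$ \emph{dead} if for some $q$ no set sustains $v$ at level $q$.
For every other $v$ and each $q$, let $D(v,q)$ attain the maximum at $z$.
These sets define a graph on $V$ just as a plan does.
Let $U$ be the set of vertices that reach neither a dead vertex nor a cycle with odd top priority in this graph.
Then $U$ is computable in polynomial time, and the sets $D(v,q)$ form a winning plan on $U$.
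It suffices to show that $z(v) < 0$ when $v \notin U$, and that $z(v) > 0$ when we win from $v$.

Each arc $u \to u'$ of priority $a$ in the graph satisfies
\begin{equation} \label{eq:arc}
z(u) \le \gamma^2 + \gamma\, r(a) + (1-\gamma)\, z(u'),
\end{equation}
and in particular $z(u) \le z(u') + 3\gamma$.
Summing~\eqref{eq:arc} around a simple cycle with odd top priority shows that one of its vertices has $z \le \gamma - \kappa/n$.
A dead vertex has $z \le \gamma^2 - 1 \le \gamma - \kappa/n$ as well.
If $v \notin U$, it reaches a vertex of one of these two kinds in fewer than $n$ arcs.
Hence $z(v) \le 3n\gamma - \kappa/n < 0$.

Now suppose we have a winning strategy from $v$.
Play it against the adversary who names a $q$ attaining the outer minimum at $z$, and then picks an edge of least score from our set.
Each round $u \to u'$ of priority $a$ then satisfies
\[
z(u) \ge -\gamma^2 + \gamma\, r(a) + (1-\gamma)\, z(u').
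\]
Since we win, the rounds that occur, viewed as arcs, include a simple cycle with even top priority reachable from $v$.
The previous calculation with signs reversed gives $z(v) \ge \kappa/n - 3n\gamma > 0$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:plan}]
Throughout, $k$ ranges over odd numbers up to $d$.
For $v \in U$, let $n_k(v)$ be the largest number of arcs of priority $k$ on a walk from $v$ in the graph of the plan that uses only priorities at most $k$.
No cycle has top priority $k$, so $n_k(v) \le |U|$, and these numbers can be found by a longest-path computation.
For an arc $v \to v'$ of priority $a$,
\begin{equation} \label{eq:measure}
n_k(v') \le n_k(v) \text{ for all } k \ge a, \text{ strictly if } k = a.
\end{equation}
Let $E_q$ be the set of edges $e$ with both ends in $U$ such that
\[
n_k(e^+) \le n_k(e^-) \text{ for all } k \ge \max(q, \pr(e)), \text{ strictly if } k = \pr(e).
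\]
These sets increase with $q$.
No edge or arc has priority $d$, so $n_d = 0$ and $E_d$ contains all edges within $U$.
Along a cycle in $E_q$ with top priority $q$, the value $n_q$ would never increase and would decrease at least once.
So Progress holds.

For Supply, fix $q$.
Call a vertex \emph{sustained} if $E_q$ sustains it at level $q$, and let $z \in \cone_q(E_q)$ be positive at all sustained vertices.
Suppose some $v \in U$ is not sustained, and choose such a $v$ minimizing $\sum_{k \ge q} n_k(v)$.
Let $D = D(v,q)$, take $x \in \cone_q(D)$ with $x(v) > 0$, and scale $x$ down so that $x \le z$ at all sustained vertices.
Put
\[
Q = \{ u \in U \mid n_k(u) = n_k(v) \text{ for all } k \ge q \}.
\]
By~\eqref{eq:measure}, each $e \in D$ has $n_k(e^+) \le n_k(v)$ for all $k \ge \max(q, \pr(e))$, strictly if $k = \pr(e)$.
This has two consequences.
First, $D(u) \subseteq E_q$ for all $u \in Q$.
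Second, if $e \in D$ is not an exit, then either $e^+ \in Q$, or $e^+$ has a smaller sum than $v$ and is therefore sustained.

Define $x' = \max(x,z)$ on $Q$ and $x' = z$ elsewhere.
By the second consequence, $x'(e^+) \ge x(e^+)$ for every non-exit $e \in D$.
We claim that $x' \in \cone_q(E_q)$.
Where $x'(u) = z(u)$, the condition at $u$ is inherited from $z$, since $x' \ge z$.
Otherwise $u \in Q$ and $x'(u) = x(u) > 0$.
If $u$ is ours and $E_q(u)$ has no exit, then $D(u)$ has none either, and
\[
x'(u) \le \sum_{e \in D(u)} \rho_e\, x(e^+) \le \sum_{e \in E_q(u)} \rho_e\, x'(e^+).
\]
If $u$ is the adversary's, then $E(u) = D(u) \subseteq E_q$, and $x'(u) \le \rho_e\, x(e^+) \le \rho_e\, x'(e^+)$ for each non-exit $e \in E(u)$.
This proves the claim.
Since $x'(v) > 0$, the vertex $v$ is sustained, a contradiction. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:spectral}]
We write $U^*(G)$ to show the dependence on the arena.
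The argument is the same for one parity condition or two.

\emph{Step 1: $U^*(G) \subseteq R_\tau$.}
Let $v \notin R_\tau$.
Let $Y_s$ be the set of plays in $X_v \cap \plays_\tau$ that, after time $s$, use only edges they use infinitely often.
After time $s$, such a play stays in a good component of radius less than $1$.
The total weight of the paths of length $t$ in such a component tends to $0$, and there are finitely many components.
So for $\delta > 0$ and large enough $t$, the length-$t$ prefixes of plays in $Y_s$ form a cut for $Y_s$ of cost at most $\delta 2^{-s}$.
The union of these cuts over $s \ge 1$ is a cut for $X_v \cap \plays_\tau$ of cost at most $\delta$.
Hence $w(v) = 0$.

\emph{Step 2: $R_\tau \subseteq U^*(G_\tau)$.}
From $v \in R_\tau$, follow a fixed path in $G_\tau$ to a good component $B$ of radius $\theta \ge 1$.
Let $y > 0$ be its right Perron vector.
Inside $B$, take each edge $e$ with probability $\rho_e\, y(e^+) / (\theta\, y(e^-))$, as in \cite{parry}.
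At adversary vertices this is simply probability $1$ for the only edge.
The product of these probabilities telescopes, so the resulting strategy has $\sigma[h] \le K c(h)$ for some $K$.
Almost surely, the edges taken infinitely often are exactly those of $B$.
Lemma~\ref{lem:weak} applied to $\sigma[\cdot]/K$ gives $v \in U^*(G_\tau)$.

\emph{Step 3: $U^*(G_\tau) \subseteq U^*(G)$ for some $\tau$.}
We use the edge-splitting induction of \cite{gz,kop}.
Call a strategy $\sigma$ from $v$ \emph{adequate} if every play consistent with it lies in $X_v$, and $\sigma[h] \le K c(h)$ for some $K$ and all $h$.
By Lemmas~\ref{lem:weak} and~\ref{lem:sure}, $U^*$ is the set of vertices that have an adequate strategy.
If $\sigma$ is adequate and $\sigma[h] > 0$, then so is its continuation after $h$.

If the adversary never has a choice, $G$ is already of the form $G_\tau$.
Otherwise, pick an adversary vertex $s$ with at least two edges, and divide them into two nonempty groups.
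Keeping only one group or the other gives arenas $G'$ and $G''$.
By induction on the number of edges, it suffices to show that $U^*(G)$ contains $U^*(G')$ or $U^*(G'')$.

If $s \notin U^*(G')$, an adequate strategy in $G'$ never reaches $s$.
It is therefore adequate in $G$, and $U^*(G') \subseteq U^*(G)$.
The case $s \notin U^*(G'')$ is symmetric.

Otherwise there are adequate strategies $\sigma'$ and $\sigma''$ from $s$ in $G'$ and $G''$, with constants $K'$ and $K''$.
Break a history from $s$ in $G$ into segments at its visits to $s$, and sort the segments by the group of their first edge.
Concatenating the segments of each kind gives histories $h'$ in $G'$ and $h''$ in $G''$.
Let $\sigma$ apply $\sigma'$ to $h'$ or $\sigma''$ to $h''$, according to the kind of the current segment.
Then
\[
\sigma[h] = \sigma'[h']\, \sigma''[h''] \le K' K'' c(h')\, c(h'') = K' K'' c(h).
\]
In a play consistent with $\sigma$, the edges taken infinitely often are those taken infinitely often by one or two winning plays.
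So their top priority (or each of the two) is even, and $\sigma$ is adequate from $s$ in $G$.
From any $v \in U^*(G')$, we follow an adequate strategy of $G'$ until the first visit to $s$, if there is one, and then switch to $\sigma$.
This is adequate, since the constants again multiply.
Thus $U^*(G') \subseteq U^*(G)$.

For the $\tau$ of Step 3, the three steps give $U^*(G) \subseteq R_\tau \subseteq U^*(G_\tau) \subseteq U^*(G)$. \qed
\end{proof}

\end{document}
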